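# Elastic $pp$ and $\bar pp$ scattering near the disc limit: the number of zeros of the even amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martin's theorem guarantees one change of sign of the real part of the crossing-even amplitude near $t=0$, and the Dipole Pomeron fit of Desgrolard, Giffon and Martynov displays such a zero. We prove from analyticity, crossing and unitarity that the number of sign changes is unbounded when the scattering approaches a disc limit. No scaling law or monotonic profile is assumed. If $\sigma_{tot}$ grows as $\ln^2 s$ and the edge of the disc has bounded thickness, the real part changes sign at least $c\sqrt{\ln s}$ times in every fixed interval $-T<t<0$, on a set of positive density in $\ln s$. Under one further condition the number is of order $\ln s$, which is the largest order allowed. For an arbitrary growth law, we obtain a logarithmic lower bound for the absorptive part and for the energy-averaged real part.

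## 1 Introduction

Little about soft hadron scattering can be computed from QCD, and the phase of the elastic amplitude is measured only in the narrow region of Coulomb interference. What is known about the real part at $t\neq0$ therefore comes from models or from the general principles of the $S$-matrix.

Desgrolard, Giffon and Martynov [1] described $pp$ and $\bar pp$ angular distributions with a Dipole Pomeron in a modified additive quark model. They found a zero of the real part of the even amplitude at small $|t|$, in agreement with a theorem of Martin [2]. They also asked whether rescattering, which their Born amplitude omits, would produce oscillations.

Martin's theorem excludes a constant sign, but it does not count zeros. Martin and Wu [3] later settled the sign at $t=0$ for a cross-section rising monotonically to infinity. Further zeros are known under more specific assumptions:

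- In the scaling limit [4], Martin's formula [5] gives the real part in terms of the absorptive part.
- Fits to collider data contain two zeros of the real part [6].
- Expanding-disc models [7] have the oscillations of a Bessel function.

To our knowledge, no model-independent theorem forces a growing number of zeros at physical $t$.

We prove such a theorem here. Its hypothesis is stronger than Martin's: the scattering must approach a disc limit, in a sense defined by integrated quantities. The main case is the black disc with a constant edge, for which Block, Durand, Halzen, Stodolsky and Weiler [8] found evidence in the behaviour of $\sigma_{tot}-2\sigma_{el}$. The reflective limit [9] is also covered. Our results extend the statement of [1] about the zero; we make no new fit to the data.

Two ideas are borrowed. The continuation to imaginary energy appears in Martin's proof. Testing a function against another with the same sign changes is the classical argument of Sturm–Hurwitz theory; see [10, 11] for modern versions. That theory relies on a spectral gap. Here the gap is replaced by the fact that the profile is nearly two-valued.

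Section 2 sets out the assumptions and their consequences for the profile. Section 3 contains the estimates on sign changes. The theorems are stated, proved and discussed in Section 4.

## 2 The even amplitude

### 2.1 Analyticity and unitarity

As in [1], we ignore spin and the identity of the protons. The even amplitude $A=(A^{pp}+A^{\bar pp})/2$ is normalized so that its total cross-section is $\sigma=8\pi\,\mathrm{Im}A(s,0)$. We use GeV units and put
$$y=\ln s,\qquad q=\sqrt{-t},\qquad \nu=(s-u)/2=s+t/2-2m_p^2 .$$
For a function of the impact parameter $b$ we write
$$\hat g(q)=\int_0^\infty g(b)J_0(qb)\,b\,db,\qquad \|g\|^2=\int_0^\infty|g|^2\,b\,db=\int_0^\infty|\hat g|^2\,q\,dq .$$
The area of a set of impact parameters is its measure with respect to $b\,db$. The letters $c,C$ denote positive constants independent of the energy.

Fix $T_0=Q_0^2>0$. We make the following assumptions, uniformly for $-T_0\le t\le0$.

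**(A)** $F=\nu A$ is analytic in $\nu$ for $\mathrm{Im}\,\nu>0$, $|\nu|>\nu_0$, and is continuous in $(\nu,t)$ up to the boundary. It satisfies $F(-\nu^*,t)=F(\nu,t)^*$ and $|F|\le C|\nu|\ln^2|\nu|$.

**(B)** At large $s$ there is a profile $H(s,b)$ such that
$$A(s,-q^2)=\hat H(s,q)+O(s^{-1/3}),\qquad |H|^2\le \mathrm{Im}H,\qquad \int_0^\infty|H|\,b\,db\le Cy^2 .$$

**(C)** At large $s$, $\mathrm{Re}A$ and $\mathrm{Im}A$ extend analytically in $t$ to a fixed neighbourhood of $[-T_0,0]$, where they are bounded by a power of $s$. This is used only for upper bounds.

These are the usual properties of a massive theory with polynomial boundedness [12, 13]. In particular, (B) follows from exact partial-wave unitarity. Up to a real factor $1+O(1/s)$,
$$A=k^{-2}\sum_l(l+\tfrac12)f_lP_l(\cos\theta),\qquad |f_l|^2\le\mathrm{Im}f_l ,$$
where $k$ is the centre-of-mass momentum. Analyticity in Martin's ellipse gives $|f_l|\le s^Ce^{-cl/k}$. This implies (C), and shows that the waves with $l>Cky$ contribute $O(1/s)$.

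Set $H=f_l$ on the cell $l/k\le b<(l+1)/k$, whose area is $(l+\frac12)/k^2$. Hilb's formula [14] states that, uniformly in $l$ for $\theta\le1$,
$$P_l(\cos\theta)=(\theta/\sin\theta)^{1/2}J_0\big((l+\tfrac12)\theta\big)+O(\theta^2).$$
Since $\theta=O(s^{-1/2})$, we have $P_l(\cos\theta)-J_0(qb)=O(s^{-1/2})$ on every cell with $l\le Cky$. The total error is $O(y^2s^{-1/2})$, which gives (B).

### 2.2 Disc and edge

The absorptive and real contributions to the even elastic cross-section in $|t|<T_0$ are
$$\sigma_I=8\pi\int_0^{Q_0}(\mathrm{Im}A)^2q\,dq,\qquad \sigma_R=8\pi\int_0^{Q_0}(\mathrm{Re}A)^2q\,dq .$$
Fix a saturation level $0<\eta\le1$. The black disc has $\eta=\frac12$ and the reflective disc has $\eta=1$. We define the *edge cross-section* $\Sigma$ and the *deficit* $\delta$ by
$$\Sigma=1+|\sigma-\sigma_I/\eta|+\sigma_R+\Omega,\qquad \Omega=8\pi\int_0^\infty(\mathrm{Im}H-\eta)_+\,b\,db,\qquad \delta=\Sigma/\sigma. \tag{1}$$
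The term $\Omega$ measures any overshoot of the saturation level, and the constant $1$ absorbs negligible errors. The disc limit is $\delta\to0$.

For $\eta=1$, unitarity gives $\Omega=0$ and $\sigma_R\le\sigma-\sigma_I+o(1)$. The disc limit then means simply that $\sigma\to\infty$ and $\sigma_I/\sigma\to1$.

For $\eta=\frac12$, the constant edge of [8] is the statement $\sigma_{tot}-2\sigma_{el}=O(\ln s)$. It gives $\Sigma=O(\ln s)$ provided that $\Omega=O(\ln s)$, and that the real part, the Odderon and the region $|t|>T_0$ each contribute $O(\ln s)$ to $\sigma_{el}$. Section 4.4 gives amplitudes with all these properties.

### 2.3 Imaginary energy

Choose $y_0$ large enough for (B) to hold when $y\ge y_0$, and define the energy average
$$\langle X\rangle(y)=\frac1\pi\int_{y_0}^\infty\frac{X(y')\,dy'}{\cosh(y-y')} .$$
Its weight is positive and has total mass at most $1$. Let $\Phi(y,t)$ be the value of $F/(i\nu)$ at $\nu=ie^y$, which is real by crossing. Then, with errors $O(e^{-y/4})$ uniform in $t$,
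$$\Phi=\langle\mathrm{Im}A\rangle,\qquad \Phi^2=\langle(\mathrm{Im}A)^2-(\mathrm{Re}A)^2\rangle, \tag{2}$$
$$\partial_y\Phi=\frac1\pi\int_{y_0}^\infty\frac{\mathrm{Re}A(e^{y'},t)\,dy'}{\cosh^2(y-y')} . \tag{3}$$

To prove these relations, put $E=e^y$ and integrate around the boundary of the domain in (A). For $g=F/(i\nu)$ or $g=(F/i\nu)^2$, the residue of $g/(\nu^2+E^2)$ at $iE$ gives
$$g(iE)=\frac2\pi\int_{\nu_0}^\infty\frac{E\,\mathrm{Re}\,g}{\nu^2+E^2}\,d\nu+O(1/E).$$
The error comes from the semicircle $|\nu|=\nu_0$. In the same way, the double pole of $F/(\nu^2+E^2)^2$ gives
$$\partial_y\Phi=\frac{4E^2}{\pi}\int_{\nu_0}^\infty\frac{\mathrm{Re}F\,d\nu}{(\nu^2+E^2)^2}+O(1/E^2).$$
Replacing $\nu$ by $s$ in the kernels changes them by a relative amount $O(1/s)$. Together with the change of the lower limit, this costs $O(y^5e^{-y})$. Relations (2) and (3) follow.

The second relation in (2) is important. It shows that averaging over energy preserves the disc limit, with no assumption on how fast the profile varies.

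**Lemma 1.** *Let $h=\mathrm{Im}H/\eta$, and let $w$ be the indicator function of $\{b:h>\frac12\}$. At large $s$,*
$$\|h-w\|^2+\int_{Q_0}^\infty\hat w^2\,q\,dq+\Big|\,\|w\|^2-\frac{\sigma}{8\pi\eta}\Big|\le C\Sigma . \tag{4}$$
*The same holds for $h=\langle\mathrm{Im}H\rangle/\eta$, with $\sigma,\Sigma$ replaced by $\langle\sigma\rangle,\langle\Sigma\rangle$.*

*Proof.* By Parseval's identity,
$$\int_0^\infty h(1-h)\,b\,db+\int_{Q_0}^\infty\hat h^2q\,dq=\hat h(0)-\int_0^{Q_0}\hat h^2q\,dq .$$
In the first case the right side is $(\sigma-\sigma_I/\eta)/8\pi\eta+o(1)$, by (B). In the second case it is $\langle\sigma-\sigma_I/\eta+\sigma_R/\eta\rangle/8\pi\eta+o(1)$, by (B) and (2).

Since $0\le h\le1/\eta$, the negative part of $h(1-h)$ is at most $(h-1)_+/\eta$. Its integral is at most $C\Omega$ in the first case and, by convexity, $C\langle\Omega\rangle$ in the second. Thus
$$\int_0^\infty|h(1-h)|\,b\,db+\int_{Q_0}^\infty\hat h^2q\,dq$$
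is at most $C\Sigma$, respectively $C\langle\Sigma\rangle$. The pointwise inequalities $(h-w)^2\le|h(1-h)|$ and $|h-w|\le2|h(1-h)|$ now give (4). ∎

## 3 Sign changes at $t\neq0$

The number of sign changes of a continuous function on an interval is the supremum of those $N$ for which it takes alternating strict signs at $N+1$ successive points. We regard functions of $b$ as radial functions on the plane. We use the standard bounds
$$|J_0(x)|,\ |J_1(x)|\le x^{-1/2},\qquad \tfrac15\min(x^2,1)\le1-J_0(x)\le\min(x^2/4,2).$$

### 3.1 Profiles with integer values

Let $w$ take values in $\{0,\pm1\}$, with $0<V=\|w\|^2<\infty$. Define
$$\tau(Q)=\int_Q^\infty\hat w^2q\,dq,\qquad I(Q)=\int_0^\infty\hat w^2\min(q^2/Q^2,1)\,q\,dq,$$
$$D(a)=\int_0^\infty\hat w^2\,\big(1-J_0(qa)\big)\,q\,dq=\frac1{4\pi}\int|w(\mathbf b+\mathbf a)-w(\mathbf b)|^2d^2b,\qquad a=|\mathbf a| .$$

**Lemma 2.** *There is an absolute constant $C_1$ such that, for every integer $m\ge1$ and all $Q\le Q'$,*
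$$\tau(Q)\le I(Q)\le20m\,D\Big(\frac1{mQ}\Big),\qquad I(Q)\le C_1\frac{Q'}Q\,\tau(Q'). \tag{5}$$

*Proof.* We use the familiar subadditivity under translations. The set where a shift by $m\mathbf a$ changes $w$ is covered by $m$ translates of the set where a shift by $\mathbf a$ changes $w$. A nonzero squared difference lies between $1$ and $4$, so $D(ma)\le4mD(a)$. Since $I(Q)\le5D(1/Q)$, the first assertion follows.

Next, $D(1/mQ)\le I(Q)/4m^2+2\tau(Q)$. Taking $m=10$ in the first assertion gives $I(Q)\le800\,\tau(Q)$.

Finally take $m=\lceil Q'/Q\rceil$. Then $D(1/mQ)\le2I(mQ)\le2I(Q')\le1600\,\tau(Q')$, which gives the second assertion. ∎

For the function $w$ of Lemma 1, it follows that for each fixed $Q\le Q_0$
$$\tau(Q)\le I(Q)\le C\Sigma , \tag{6}$$
with $\langle\Sigma\rangle$ in the averaged case. A hypothesis made at one value $T_0$ therefore controls every smaller interval of $t$.

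### 3.2 A logarithmic count

**Lemma 3.** *Let $w$ be as in Section 3.1, and let $g$ be real and integrable, with $|g|\le M$. Suppose that*
$$\|g-w\|^2\le\epsilon V,\qquad \tau(Q)\le\epsilon V .$$
*Let $u$ be real and continuous, with $|u-\hat g|\le Q^{-2}$ on $[0,Q]$. Then $u$ has at least $c\ln(1/\epsilon)-C$ sign changes in $(0,Q)$, where $c,C$ depend only on $M$.*

*Proof.* Let $\kappa<\frac12$ be a small constant, fixed below. Choose $Q_j$, $j\ge1$, so that $\tau(Q_j)=\kappa^jV$. Then $Q_j<Q$ whenever $\kappa^j>\epsilon$.

Since $|\hat w|\le V$, we have $(1-\kappa)V\le V^2Q_1^2/2$, so $Q_1^{-2}\le V$. For small $\kappa$, (5) gives
$$Q_{j+1}\ge Q_j/(C_1\kappa)\ge\kappa^{-3/4}Q_j\ge2Q_j .$$
Hence
$$Q_j^{-2}\le\kappa^{j+1}V\qquad(j\ge5). \tag{7}$$

We claim that $u$ changes sign in $(Q_j,2Q_{j+1})$ whenever $j\ge5$ and $\kappa^{j+2}>\epsilon$. Suppose that it does not.

Take a smooth nonincreasing function $\beta$, equal to $1$ on $[0,1]$ and to $0$ beyond $2$. Let $L_j$ multiply the transform by $\beta(q/Q_j)$. In the plane, $L_j$ is convolution with a kernel of $L^1$ norm at most $C$, whose gradient has $L^1$ norm at most $CQ_j$. Write
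$$w=L_jw+g_j+r_j,\qquad g_j=(L_{j+1}-L_j)g,$$
$$r_j=(L_{j+1}-L_j)(w-g)+(1-L_{j+1})w .$$
Then $\|r_j\|^2\le4\kappa^{j+1}V$.

The multiplier $B_j$ of $L_{j+1}-L_j$ is nonnegative and supported in $[Q_j,2Q_{j+1}]$, where $u$ has a constant sign. Therefore
$$\int B_j|\hat g|\,q\,dq\le\Big|\int B_j\hat g\,q\,dq\Big|+1=|g_j(0)|+1\le C .$$
It follows that $|g_j(b)|\le C(Q_jb)^{-1/2}$. In particular, $|g_j|\le\frac18$ outside a disc of radius $C/Q_j$.

Choose an absolute integer $m$ such that a shift of length $1/(mQ_j)$ changes $L_jw$ by at most $\frac18$. Consider two points related by such a shift. If both lie outside the disc, and $|r_j|<\frac14$ at both, then their values of $w$ differ by less than $1$ and so are equal. Chebyshev's inequality and (7) give
$$D(1/mQ_j)\le C\big(Q_j^{-2}+\|r_j\|^2\big)\le C\kappa^{j+1}V .$$
By (5), $\kappa^jV\le C'\kappa^{j+1}V$, where $C'$ does not depend on $\kappa$. Fixing $\kappa<1/C'$ gives a contradiction and proves the claim.

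The intervals with odd $j$ are disjoint, and there are at least $\ln(1/\epsilon)/(2\ln(1/\kappa))-C$ of them. ∎

### 3.3 A power count

The next lemma says that a bounded profile cannot have a large transform unless that transform changes sign often. For $x>0$ define the local norm
$$\|g\|_{(x)}^2=\int_0^\infty\frac{g(b)^2\,b\,db}{1+b^4/x^4}.$$
If $|g|\le M$, then $\|g\|_{(x)}\le Mx$.

**Lemma 4.** *Let $g$ be real, bounded and integrable. Let $u$ be real and continuous, with $|u-\hat g|\le\epsilon$ on $[0,Q]$, and suppose that $u$ has $N$ sign changes in $(0,Q)$. Let $p(q)=1$ or $p(q)=q/Q$. For every $x>0$, with $x_j=2^{-j}x$,*
$$\int_0^Qp|u|\sqrt q\,dq\le C\sqrt{N+1}\,\bigg[\Big(\frac1x\int_0^Qp^2u^2q\,dq\Big)^{1/2}+\sum_{j\ge0}\frac{\|g\|_{(x_j)}}{\sqrt{x_j}}\bigg]+\epsilon Q^{3/2}. \tag{8}$$
*The constant $C$ is absolute. If $|g|\le M$, the sum is at most $4M\sqrt x$.*

*Proof.* Divide $[0,Q]$ into $n=N+1$ intervals, on each of which $\varsigma u=|u|$ with a constant sign $\varsigma=\pm1$. Let $d(q)$ be the distance to the endpoints of these intervals.

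Obtain $\zeta_x$ by smoothing the indicator of $\{q\in[0,Q]:d\ge2/x\}$ with a fixed bump function, scaled to radius $1/x$. Then $0\le\zeta_x\le1$, and:

- $\zeta_x=0$ where $d\le1/x$, and $\zeta_x=1$ where $d\ge3/x$;
- $|\zeta_x'|\le Cx$ and $|\zeta_x''|\le Cx^2$;
- $\zeta_x$ vanishes identically if $x<4/Q$.

In $[0,Q]$, the function $1-\zeta_x$ is supported on a set of length at most $6n/x$. By the Cauchy–Schwarz inequality, its contribution to the left side of (8) is bounded by the first term on the right.

In the remaining integral $\int\varsigma p\,\zeta_xu\sqrt q\,dq$, replace $u$ by $\hat g$, at a cost of at most $\epsilon Q^{3/2}$. Then write the finite sum
$$\varsigma p\,\zeta_x=\sum_{j\ge0}\psi_j,\qquad \psi_j=\varsigma p\,(\zeta_{x_j}-\zeta_{x_{j+1}}).$$
Each $\psi_j$ is smooth, with $|\psi_j|\le1$ and $|\psi_j''|\le Cx_j^2$. Its support has length at most $12n/x_j$ and lies in $q\ge1/x_j$.

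Let $k_j(b)$ be the function whose transform is $\psi_j/\sqrt q$. The radial Laplacian of $\psi_j/\sqrt q$ is $(\psi_j''+\psi_j/4q^2)/\sqrt q$. Parseval's identity therefore gives
$$\|k_j\|^2=\int\psi_j^2\,dq\le\frac{Cn}{x_j},\qquad \|b^2k_j\|^2=\int\Big(\psi_j''+\frac{\psi_j}{4q^2}\Big)^2dq\le Cnx_j^3 .$$
Using Cauchy–Schwarz with the weight $1+b^4/x_j^4$, we find
$$\Big|\int\psi_j\hat g\sqrt q\,dq\Big|=\Big|\int k_jg\,b\,db\Big|\le C\sqrt{n/x_j}\;\|g\|_{(x_j)} .$$
Summing over $j$ proves (8). ∎

## 4 Results and discussion

### 4.1 Previous results

Martin's theorem [2] assumes that $\sigma_{tot}\to\infty$ and that $d\sigma/dt\to0$ at fixed $t<0$. It concludes that $\mathrm{Re}A$ cannot keep one sign in any strip $s>s_M$, $-T<t\le0$. In [1] the first zero lies at $-t=0.31$ GeV² for $\sqrt s=546$ GeV, and at $0.21$ GeV² for $14$ TeV.

Below we assume (A) and (B), and fix any $T=Q^2$ with $0<T\le T_0$. Let $N_R(s)$ and $N_I(s)$ be the numbers of sign changes of $\mathrm{Re}A$ and $\mathrm{Im}A$ in $-T<t<0$. Constants may depend on $T$, on $\eta$ and on the amplitude.

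### 4.2 Results for an arbitrary growth law

**Theorem 1.**

*(a) At all large $s$, $\;N_I(s)\ge c\ln(1/\delta(s))-C$.*

*(b) Let $y_1<y_2$ be large, with $\langle\sigma\rangle(y_2)\ge2\langle\sigma\rangle(y_1)$, and put*
$$\bar\delta=\frac{\langle\Sigma\rangle(y_1)+\langle\Sigma\rangle(y_2)}{\langle\sigma\rangle(y_2)} .$$
*Then the positively weighted average*
$$\bar R(t)=\int_{y_0}^\infty\mathrm{Re}A(e^y,t)\,\big[\tanh(y_2-y)-\tanh(y_1-y)\big]\,dy$$
*has at least $c\ln(1/\bar\delta)-C$ sign changes in $-T<t<0$.*

If $\delta\to0$, then $\sigma\to\infty$ and $\bar\delta\to0$ as $y_1\to\infty$. Both numbers then tend to infinity, however slowly the cross-section grows.

*Proof.* We may suppose that $\delta$, respectively $\bar\delta$, is small, since otherwise the assertion holds by enlarging $C$.

(a) Take $u=\mathrm{Im}A/\eta$, $g=\mathrm{Im}H/\eta$, and $w$ from Lemma 1. By (4), $V\ge c\sigma$. By (4) and (6), Lemma 3 applies with $\epsilon=C\delta$.

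(b) Let $h_i,w_i$ be the functions of the averaged case of Lemma 1 at $y_i$. Take $g=h_2-h_1$, $w=w_2-w_1$ and $u=\bar R/\pi\eta$. Integrating (3) from $y_1$ to $y_2$, and using (2) and (B), we get $u=\hat g+O(e^{-y_1/4})$. By (4),
$$V\ge\|w_2\|^2-\|w_1\|^2\ge c\,\langle\sigma\rangle(y_2).$$
By (4) and (6), Lemma 3 applies with $\epsilon=C\bar\delta$. ∎

### 4.3 Results for a constant edge

Our main result concerns the real part itself, with no averaging. A set $S$ of values of $y$ has *positive lower density* if $\liminf_{Y\to\infty}|S\cap[0,Y]|/Y>0$.

**Theorem 2.** *Suppose that, at large $s$,*
$$\sigma\ge c_0\ln^2s,\qquad \Sigma\le C_0\ln s . \tag{9}$$

*(a) At every large energy, $\;N_I(s)\ge c\sqrt{\ln s}$.*

*(b) On a set of $y$ of positive lower density, $\;N_R(s)\ge c\sqrt{\ln s}$.*

*(c) Suppose in addition that*
$$\sup_b\int_{y_0}^\infty(\mathrm{Re}H)^2\,dy<\infty . \tag{10}$$
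*Then $N_R(s)\ge c\ln s$ on a set of $y$ of positive lower density.*

*(d) If (C) holds, the sets in (b) and (c) can be chosen so that $N_R(s)\le C\ln s$ on them. The order in (c) is therefore exact.*

Condition (10) holds, for example, if the real part at each impact parameter is appreciable only while the edge passes through that point.

*Proof of (a).* Put $u=\mathrm{Im}A/\eta$ and $G(b)=\int_0^Qu\,J_0(qb)\,q\,dq$. By (4) and (6), $\|G-w\|^2\le Cy$. Thus the set where $|G-w|\ge\frac14$ has area at most $Cy$. This set contains every point where $\frac14\le G\le\frac34$.

The set where $w=1$ has area at least $cy^2$, so $G>\frac34$ at some $b\ge cy$. Since $G\to0$ at infinity, there is an interval beyond this point on which $G$ passes from $\frac34$ to $\frac14$ while staying between these values. Its area is at most $Cy$, so its length is at most $C$. At some $b\ge cy$ we therefore have
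$$c\le|G'(b)|\le b^{-1/2}\int_0^Q|u|\,q^{3/2}dq .$$
With $p=q/Q$, the left side of (8) is thus at least $c\sqrt y$.

By (4) and (6), $\int_0^Qp^2u^2q\,dq\le Cy$. Apply Lemma 4 with $g=\mathrm{Im}H/\eta$ and $x=\sqrt y$. It gives
$$c\sqrt y\le C\sqrt{N_I+1}\;y^{1/4}+o(1),$$
which proves (a).

*Proof of (b).* Define
$$W(y)=\int_0^Q|\mathrm{Re}A|\sqrt q\,dq .$$
By Cauchy–Schwarz, $W\le C\sqrt{\sigma_R}\le C\sqrt y$. We first show that the motion of the edge forces $W$ to be of this size on a positive fraction of energies.

Let $w_y$ be the indicator function in the averaged case of Lemma 1, and put
$$G(y,b)=\eta^{-1}\int_0^Q\Phi(y,-q^2)J_0(qb)\,q\,dq,\qquad Z_y=\{b:|G(y,b)-w_y(b)|\ge\tfrac14\}.$$
By (2), (4), (6) and (9), the area of $Z_y$ is at most $Cy$. Moreover $cy^2\le\|w_y\|^2\le Cy^2$. We can therefore fix $K>1$ so that
$$\|w_{KY}\|^2-\|w_Y\|^2\ge Y^2$$
for all large $Y$.

Remove $Z_Y$, $Z_{KY}$ and the disc $b<Y$ from the set where $w_{KY}=1$ and $w_Y=0$. What remains has area at least $Y^2/4$. At each of its points, $G(y,b)$ rises from below $\frac14$ to above $\frac34$ as $y$ goes from $Y$ to $KY$. Hence
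$$\int_Y^{KY}\mathbf 1_{Z_y}(b)\,|\partial_yG|\,dy\ge\tfrac12 .$$
Integrating over these points gives
$$\frac{Y^2}8\le CY\int_Y^{KY}\sup_{b\ge Y}|\partial_yG(y,b)|\,dy . \tag{11}$$
On the other hand, (3) and the bound on $J_0$ give
$$\sup_{b\ge Y}|\partial_yG|\le\frac C{\sqrt Y}\bigg[\int_{y_0}^\infty\frac{W(y')\,dy'}{\cosh^2(y-y')}+e^{-y/4}\bigg].$$
Insert this in (11). The values of $y'$ outside $J=[Y/2,\,2KY]$ contribute an exponentially small amount, so
$$\int_JW\,dy\ge cY^{3/2}.$$
Since $W\le C\sqrt Y$ on $J$, there is a set $S_Y\subset J$ such that
$$|S_Y|\ge c_2Y,\qquad W\ge c_1\sqrt Y\ \text{ on }S_Y. \tag{12}$$

For $y\in S_Y$, apply Lemma 4 with $u=\mathrm{Re}A$, $g=\mathrm{Re}H$, $p=1$ and $x=\sqrt Y$. Unitarity gives $|g|\le\frac12$, and (9) gives $\int_0^Qu^2q\,dq\le CY$. Thus
$$c_1\sqrt Y\le C\sqrt{N_R+1}\;Y^{1/4}+o(1),$$
so $N_R\ge c\sqrt y$ on $S_Y$. This holds for every large $Y$, so the lower density is positive.

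*Proof of (c).* Now take $x=Y$ in Lemma 4. The first term in the bracket of (8) is then bounded by a constant. Call the second term $\Lambda(y)$.

By (10), $\int\|\mathrm{Re}H\|_{(x_j)}^2\,dy\le Cx_j^2$. Minkowski's inequality gives
$$\Big(\int\Lambda^2dy\Big)^{1/2}\le C\sum_{j\ge0}\sqrt{x_j}\le C\sqrt Y .$$
For a sufficiently large constant $\Lambda_0$, the set where $\Lambda>\Lambda_0$ therefore has length less than $c_2Y/2$. On the rest of $S_Y$, (8) and (12) give
$$c_1\sqrt Y\le C\sqrt{N_R+1}+o(1).$$
Hence $N_R\ge cy$ on a subset of $J$ of length at least $c_2Y/2$.

*Proof of (d).* On $S_Y$, (12) implies that $\max_{[-T,0]}|\mathrm{Re}A|\ge1$ for large $Y$. Map a fixed simply connected neighbourhood of $[-T_0,0]$, on which (C) holds, to the unit disc, sending a point where this maximum is attained to the centre. The image of the interval stays in a fixed smaller disc. Since $\mathrm{Re}A$ is bounded by a power of $s$, Jensen's formula allows at most $C\ln s$ zeros there. ∎

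### 4.4 Unitarization, Dipole Pomeron and Odderon

**1)** The hypotheses hold for the usual unitarizations of a supercritical Pomeron with a Yukawa tail. Let $\chi=(-i\nu)^\Delta e^{-\gamma b}$, with $0<\Delta<1$ and $\gamma>0$. Define $A=\hat H$, where
$$H=\tfrac i2\big(1-e^{-\chi}\big)\quad(\eta=\tfrac12)\qquad\text{or}\qquad H=\frac{i\eta\chi}{1+\chi}\quad(0<\eta\le1).$$
In the upper half-plane, $\mathrm{Re}\,\chi\ge|\chi|\cos(\pi\Delta/2)$. This gives (A) and $|H|^2\le\mathrm{Im}H$. Replacing $\nu$ by $s$ in $H$ changes $A$ by $O(y^2/s)$, so (B) holds. The exponential tail gives (C).

With $R=\Delta y/\gamma$, both $H-i\eta\mathbf 1_{b<R}$ and $\partial_bH$ are $O(e^{-\gamma|b-R|})$. Therefore $\sigma=4\pi\eta R^2+O(y)$, $\Sigma=O(y)$ for every $T_0$, and (10) holds. Theorem 2 shows that the many zeros of such models are forced by (9) and (10), whatever the detailed shape of the profile.

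**2)** The Born Dipole Pomeron lies outside the disc limit. Its leading term is $A=iaLe^{\alpha'tL}$, with $L=y-i\pi/2$. For $|t|<2/\alpha'$ its real part has exactly one zero, given by
$$\tan(\pi\alpha'|t|/2)=\pi/2y .$$
Its profile is the Gaussian $H=(ia/2\alpha')\exp(-b^2/4\alpha'L)$, so $\delta$ does not tend to zero for any $\eta$.

The parameters of [1] give $a=9(g_1+g_2)^2\simeq0.771$ GeV⁻² and $\alpha'=0.3308$ GeV⁻². Thus $\mathrm{Im}H(s,0)\to1.17$, above the unitarity limit $1$, and corrections are unavoidable at asymptotic energies. Our theorems answer the question of [1] for the even amplitude in one case: any unitarization that leads to a disc limit produces an unbounded number of oscillations in the sense of Theorem 1.

**3)** Theorems 1(a) and 2(a) use only (B). They therefore hold for $pp$ and $\bar pp$ separately, each with its own $\Sigma$. The results on the real part need crossing and concern the even amplitude. An Odderon may shift or remove these zeros in the individual reactions, and a zero of one component need not appear as a dip in $d\sigma/dt$.

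**4)** The constants have not been optimized, and we make no claim about the number of zeros at present energies. We do not know whether the exponent $\frac12$ in Theorem 2(a,b), or the logarithm in Theorem 1, can be improved.

In summary, the single change of sign guaranteed by Martin's theorem and exhibited in [1] becomes an unbounded number in the disc limit. For a disc with $\sigma_{tot}\sim\ln^2s$ and a constant edge, the real part has at least $c\sqrt{\ln s}$ sign changes in every fixed forward interval, on a set of positive density in $\ln s$. Under (10) their number has the exact order $\ln s$.
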